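\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp convergence along H\"older curves for the Schr\"odinger equation in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 42B25, 42B37}
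\keywords{Schr\"odinger equation, tangential curves, maximal estimate, fractal estimate}

\begin{abstract}
We study the almost everywhere convergence of $e^{it\Delta}f(\gamma(x,t))$ to $f(x)$ along curves that are bi-Lipschitz in $x$ and $\alpha$-H\"older in $t$. Let $n\ge5$ and $1/3\le\alpha<1/2$, or $n=4$ and $4/11\le\alpha<1/2$. We prove that convergence holds for all $f\in H^s(\R^n)$ if $s>s(n,\alpha)$ and can fail if $s<s(n,\alpha)$, where
\[
s(n,\alpha)=\frac{n}{2(n+1)}+\frac{n-1}{2(n+1)}\Big(\frac1\alpha-2\Big).
\]
In every dimension $n\ge2$, the exponent $n/(2(n+1))$ of Carleson's problem ceases to suffice as soon as $\alpha<1/2$. The main tool is a stronger form of the fractal $L^2$ estimate of Du and Zhang, in which the density is measured only at scales above $R^{1/2}$ and is allowed to be small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$. The free Schr\"odinger evolution of a function $f$ on $\R^n$ is
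\[
e^{it\Delta}f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi-t|\xi|^2)}\widehat f(\xi)\,d\xi .
\]
For $0<\alpha\le1$, let $\cC_\alpha$ be the class of maps $\gamma:\R^n\times[0,1]\to\R^n$ with $\gamma(x,0)=x$ such that, for some constant $C_\gamma$,
\[
|\gamma(x,t)-\gamma(x,t')|\le C_\gamma|t-t'|^\alpha,\qquad
C_\gamma^{-1}|x-x'|\le|\gamma(x,t)-\gamma(x',t)|\le C_\gamma|x-x'|.
\]
Let $\cC'_\alpha\subset\cC_\alpha$ consist of the maps whose first coordinate is $x_1$ for all $t$. We ask how much regularity of $f$ guarantees that
\begin{equation}\label{conv}
\lim_{t\to0^+}e^{it\Delta}f(\gamma(x,t))=f(x)\quad\text{for almost every }x .
\end{equation}

We call $s_0$ \emph{sufficient} for a class of curves if
\begin{equation}\label{max}
\Big\|\sup_{0<t\le1}|e^{it\Delta}f(\gamma(\cdot,t))|\Big\|_{L^2(B)}\lesssim_{\gamma,s}\|f\|_{H^s(\R^n)}
\end{equation}
for every $s>s_0$, every $\gamma$ in the class and every unit ball $B$. In that case the Littlewood--Paley series of the solution converges uniformly in $t$ along almost every curve. This defines the left side of \eqref{conv}, and proves \eqref{conv}, for $f\in H^s$. We call $s_0$ \emph{necessary} if there are a curve $\gamma$ in the class and a function $f\in\bigcap_{s<s_0}H^s$ whose evolution is continuous for $t>0$ and satisfies
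\[
\limsup_{t\to0^+}|e^{it\Delta}f(\gamma(x,t))|=\infty
\]
on a set of positive measure. An exponent that is both sufficient and necessary is \emph{critical}.

\begin{theorem}\label{main}
Let $n\ge4$ and $\max\{\frac13,\frac4{n+7}\}\le\alpha<\frac12$. The critical exponent for $\cC_\alpha$ is
\[
s(n,\alpha)=\frac{n}{2(n+1)}+\frac{n-1}{2(n+1)}\Big(\frac1\alpha-2\Big).
\]
\end{theorem}

This is a case of a statement that holds in all dimensions. Put
\[
\omega_j:=(1-2\alpha)\min\{j,1/\alpha\},\qquad \sigma(\omega):=\frac{n+(n-1)\omega}{2(n+1)} .
\]

\begin{theorem}\label{general}
Let $n\ge2$ and $0<\alpha<1/2$.
\begin{enumerate}[\rm(i)]
\item If $\alpha\ge1/3$, then $\sigma(\omega_n)$ is sufficient for $\cC_\alpha$, and $\sigma(\omega_{n-1})$ is sufficient for $\cC'_\alpha$.
\item The exponent $\sigma(\min\{\omega_{n-1},\frac{n-1}4\})$ is necessary for $\cC'_\alpha$, and hence for $\cC_\alpha$.
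\item The exponent $\omega_n/2$ is necessary for $\cC_\alpha$. It is critical if $\alpha\le\min\{\frac14,\frac2{n+4}\}$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem \ref{main} we have $\omega_n=\omega_{n-1}=\frac1\alpha-2\le\frac{n-1}4$, so that theorem follows from (i) and (ii).

\begin{remark}
By (ii), the exponent $n/(2(n+1))$ is not sufficient for $\cC_\alpha$ for any $n\ge2$ and $\alpha<1/2$. For $3/8\le\alpha<1/2$, parts (i) and (ii) also give the critical exponent for $\cC'_\alpha$ in low dimensions. It is $\frac12-\frac\alpha3$ if $n=2$ and $\frac78-\alpha$ if $n=3$.
\end{remark}

\begin{remark}
We do not settle every pair $(n,\alpha)$. For the full class $\cC_\alpha$ and $3/8\le\alpha<1/2$, we only place the critical exponent in $[\frac12-\frac\alpha3,\frac23(1-\alpha)]$ when $n=2$, and in $[\frac78-\alpha,\frac1{4\alpha}-\frac18]$ when $n=3$. The values of $\alpha$ between the ranges of Theorem \ref{main} and Theorem \ref{general}(iii) remain open, as does the endpoint $s=s(n,\alpha)$.
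\end{remark}

For $\gamma(x,t)=x$, the question \eqref{conv} is Carleson's problem \cite{Car}. In one dimension the answer is $s\ge1/4$, by \cite{Car} and Dahlberg--Kenig \cite{DK}. In higher dimensions, Bourgain \cite{Bou} proved that $n/(2(n+1))$ is necessary, and Du--Guth--Li \cite{DGL} and Du--Zhang \cite{DZ} proved that it is sufficient. Convergence at the endpoint is the subject of the recent preprint \cite{OAI} and its planar companion.

Cho--Lee--Vargas \cite{CLV} introduced the class $\cC_\alpha$ and found the sharp exponent $\max\{\frac14,\frac12-\alpha\}$ in one dimension. For $n\ge2$ and $\alpha\ge1/2$, Cao--Miao \cite{CM} and Minguill\'on \cite{Min24} showed that $n/(2(n+1))$ is still sufficient. For $\alpha<1/2$, Minguill\'on--Soria--Vargas \cite{MSV} found the critical exponent for a special family of curves. As far as we know, the critical exponent of the whole class was not known for any $n\ge2$ and $\alpha<1/2$.

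The positive results just mentioned rely on the following estimate.

\begin{theoremA}[{\cite[Corollary 1.7]{DZ}}]\label{DZ}
Let $X$ be a union of lattice unit cubes in $B^{n+1}(0,R)$, and suppose that every ball of radius $r\ge1$ contains at most $Dr^n$ of them. If $\widehat f$ is supported in the unit ball, then
\[
\|e^{it\Delta}f\|_{L^2(X)}\lesssim_\eps D^{\frac1{n+1}}R^{\frac n{2(n+1)}+\eps}\|f\|_2 .
\]
\end{theoremA}

Our starting point is an idea of Chen--Tang \cite{CT}. To estimate the variation of the solution, they group the spatial cubes by the number of selected space--time cubes above them, and they use this number as the density $D$. Along a H\"older curve the multiplicity goes the other way: one space--time cube can be selected by $\lambda\gg1$ base points. Grouping the cubes by $\lambda$ produces sets of density $1/\lambda$ at large scales. (A grouping of this kind also appears in \cite{Min26}, for families of Lipschitz curves.) Theorem \ref{DZ} cannot use this gain, because the scale $r=1$ forces $D\gtrsim1$. We therefore remove the small scales from its hypothesis.

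\begin{theorem}\label{fractal}
Let $n\ge2$ and $R\ge1$, let $X$ be a union of lattice unit cubes in $[0,R]^{n+1}$, and put
\[
D(X):=\sup_{r\ge R^{1/2}}\ \sup_{z\in\R^{n+1}}\ r^{-n}|X\cap B^{n+1}(z,r)| .
\]
If $\widehat f$ is supported in $[-\frac12,\frac12]^n$, then for every $\eps>0$,
\[
\|e^{it\Delta}f\|_{L^2(X)}\lesssim_\eps D(X)^{\frac1{n+1}}R^{\frac n{2(n+1)}+\eps}\|f\|_2 .
\]
\end{theorem}

The proofs proceed as follows.
\begin{enumerate}
\item We refine the frequency support in many small steps. At each step the relevant frequencies are covered by some number $m$ of hyperplanes, none of which carries much more than a fraction $1/m$ of them. Decoupling at the exponent of a single hyperplane then costs a factor $m^{2/(n+1)}$. Iterating, as in the proof of refined decoupling \cite{GIOW}, bounds $\|e^{it\Delta}f\|_{L^2(X)}^2$ in terms of the product of the numbers $m$ and the number of selected cubes in a wave packet.
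\item Directions that avoid hyperplanes cannot all point along rich tubes. We show that the number of selected cubes in a wave packet is reduced by exactly the product of the numbers $m$. This replaces the multilinear restriction estimate used in \cite{DZ}.
\item For the necessary conditions we combine the lattice solutions of \cite{BBCRV,LR} with a space-filling curve, which scans many unit cubes during each peak of the solution.
\end{enumerate}
The local input in step (2) is the classical Fourier proof of projection estimates; see \cite{Fal}, and \cite{GSW} for its high--low form. Adding up information over scales goes back to Hochman--Shmerkin \cite{HS}. Limits of information functions are also used in \cite{OAI}, where a saving in the transverse case is derived from a discretized projection theorem. We use no result from \cite{OAI}.

\smallskip
\noindent\textit{Organization.} Section 2 contains the decoupling and projection lemmas, and Section 3 proves Theorem \ref{fractal}. The sufficient conditions of Theorem \ref{general} are proved in Section 4 and the necessary ones in Section 5.

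\smallskip
\noindent\textit{Notation.}
\begin{enumerate}
\item Constants in $\lesssim$ and $\approx$ may depend on $n$, $\alpha$, the curve and any subscripts. A dyadic number is a power of $2$.
\item Hyperplanes are affine. A slab of width $r$ is the $r/2$-neighbourhood of a hyperplane.
\item We fix $p:=\frac{2(n+1)}{n-1}$, so that $\frac12-\frac1p=\frac1{n+1}$.
\item For dyadic $K$, the $K^{-1}$-cubes are the $K^n$ congruent cubes that tile $\tau_0:=[-\frac12,\frac12)^n$. We write $\xi_\tau$ for the centre of $\tau$, and $\widehat{f_\tau}:=1_\tau\widehat f$.
\item For a parallelepiped $B$ with centre $c_B$, let $\|\cdot\|_B$ be the norm with unit ball $B-c_B$, and put $w_B:=(1+\|\cdot-c_B\|_B)^{-100n}$.
\end{enumerate}

\section{Preliminaries}

Let $\Omega$ be a set of $K^{-1}$-cubes, $K\ge2$. In the first two lemmas, $G_\tau\in L^p(\R^{n+1})$ has Fourier support in
\[
\{(\xi,\xi_{n+1}):\ \xi\in2\tau,\ |\xi_{n+1}+|\xi|^2|\le C_0K^{-2}\},
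\]
where $C_0$ is a fixed constant. The first lemma is the Bourgain--Demeter theorem for the $(n-1)$-dimensional paraboloid, applied on slices.

\begin{lemma}[{\cite{BD}; see \cite[Section 9]{Guth}}]\label{BD}
If the centres of the cubes in $\Omega$ lie in a slab of width $1/K$, then
$\|\sum_{\tau\in\Omega}G_\tau\|_p\lesssim_\eps K^\eps(\sum_{\tau\in\Omega}\|G_\tau\|_p^2)^{1/2}$.
\end{lemma}

\begin{lemma}\label{several}
If every cube in $\Omega$ meets one of $m$ given hyperplanes, then
\[
\Big\|\sum_{\tau\in\Omega}G_\tau\Big\|_p\lesssim_\eps K^\eps m^{\frac1{n+1}}\Big(\sum_{\tau\in\Omega}\|G_\tau\|_p^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may assume $m\le K^n$. Fix a large integer $J$. At the cost of a constant depending on $J$, we may assume $K=K_1^J$ with $K_1$ dyadic. At the cost of a factor $O(K_1^{n-1})$, we may assume that the unit normals of all the hyperplanes lie within $1/K_1$ of one vector $e$. For such hyperplanes we show, by induction on $i\le J$, that the inequality for $K_1^{-i}$-cubes holds with constant $(C_\eps K_1^\eps\log K)^i m^{1/(n+1)}$. Since $J$ and $\eps$ are arbitrary, this proves the lemma. The case $i=0$ is trivial.

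Partition $\R^n$ into slabs $\Sigma$ of width $1/K_1$ orthogonal to $e$, and assign each $K_1^{-1}$-cube to the slab containing its centre. Let $m_\Sigma$ be the number of given hyperplanes that meet a cube assigned to $\Sigma$. Each hyperplane is counted $O(1)$ times, so $\sum_\Sigma m_\Sigma\lesssim m$. At the cost of $O(\log K)$ we keep only the slabs with $m'\le m_\Sigma<2m'$. There are $O(m/m')$ of them.

Let $G_\Sigma$ be the sum of the functions belonging to $\Sigma$. These sums have Fourier supports in boundedly overlapping parallel slabs. Interpolating between $L^2$ and $L^\infty$, with smooth multipliers adapted to the slabs, gives
\[
\Big\|\sum_\Sigma G_\Sigma\Big\|_p\lesssim (m/m')^{\frac12-\frac1p}\Big(\sum_\Sigma\|G_\Sigma\|_p^2\Big)^{1/2}.
\]
Lemma \ref{BD} decouples each $G_\Sigma$ into $K_1^{-1}$-cubes. Each of these cubes meets fewer than $2m'$ hyperplanes, and parabolic rescaling does not change the normals. The induction hypothesis contributes $(2m')^{1/(n+1)}$, and the powers of $m'$ cancel.
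\end{proof}

\begin{lemma}\label{select}
Let $\widehat g$ be supported in $\tau_0$, put $G=e^{it\Delta}g$ and $G_\tau=e^{it\Delta}g_\tau$, and let $B\subset\R^{n+1}$ be a cube of side $K^2$. There are a nonempty set $\Omega$ of $K^{-1}$-cubes and a dyadic number $1\le m\le4K$ such that
\begin{enumerate}[\rm(a)]
\item every hyperplane meets at most $4\#\Omega/m$ cubes of $\Omega$;
\item $\|G\|_{L^p(w_B)}^2\lesssim_\eps K^\eps m^{\frac2{n+1}}\,\#\Omega\,\|G_\tau\|_{L^p(w_B)}^2$ for every $\tau\in\Omega$ and every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{several} remains true for these functions with $L^p(w_B)$ in place of $L^p$. To see this, tile $\R^{n+1}$ by translates $B'$ of $B$. Apply the lemma to $\psi_{B'}G_\tau$, where $\psi_{B'}$ is a Schwartz function adapted to $B'$ with $|\psi_{B'}|\ge1$ on $B'$ and Fourier support in $B^{n+1}(0,K^{-2})$. Then sum the $p$-th powers with the weights $w_B(c_{B'})$, using Minkowski's inequality.

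Write $a=\|G\|_{L^p(w_B)}$ and $a_\tau=\|G_\tau\|_{L^p(w_B)}$. If $a_\tau\ge a$ for some $\tau$, take $\Omega=\{\tau\}$ and $m=1$. Otherwise discard the cubes with $a_\tau\le a/(2K^n)$, which contribute at most $a/2$. Sort the others into $O(\log K)$ classes on which $a_\tau$ is constant up to a factor $2$.

In each class, choose a hyperplane that meets the largest number of remaining cubes, remove these cubes as one block, and repeat. The sizes of the blocks do not increase. For dyadic $k$, collect the blocks with size in $[k,2k)$ into one group. There are $O(\log^2K)$ groups in all, so one group $\Omega$ satisfies $\|\sum_{\tau\in\Omega}G_\tau\|_{L^p(w_B)}\gtrsim a/\log^2K$.

Suppose that $\Omega$ consists of $m_0$ blocks. When its first block was removed, no hyperplane met $2k$ remaining cubes. Thus every hyperplane meets fewer than $2k\le2\#\Omega/m_0$ cubes of $\Omega$. Since $K$ hyperplanes suffice to meet all cubes, $m_0<2K$. Let $m$ be the dyadic number in $[m_0,2m_0)$. Then (a) holds, and (b) follows from the weighted form of Lemma \ref{several}.
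\end{proof}

\begin{lemma}\label{proj}
Let $0<\varrho<1$. Let $\mu$ be a measure on $[0,1]^{n+1}$ of mass at most $1$, and let $\nu$ be a finite measure on $[-1,1]^n$. Suppose that $\mu(B)\nu(\Pi)\le Ar^{n+1}$ whenever $\varrho\le r\le1$, $B$ is a ball of radius $r$ and $\Pi$ is a slab of width $r$. Then, for any fixed $C$,
\[
\iiint 1_{\{|x-x'-(t-t')y|\le C\varrho\}}\,d\mu(x,t)\,d\mu(x',t')\,d\nu(y)\lesssim A\varrho^n\log(2/\varrho).
\]
\end{lemma}

\begin{proof}
Majorize the indicator by $\psi_1((x-x'-(t-t')y)/\varrho)\,\psi_2(t-t')$, where $\psi_1,\psi_2\ge0$ are Schwartz functions with Fourier supports in the unit balls. On the Fourier side, the integral is at most a constant times
\[
\varrho^n\int_{|\zeta|\le1/\varrho}\int_\R|\widehat\mu(\zeta,\zeta_{n+1})|^2\,\nu\{y:|\zeta_{n+1}+\zeta\cdot y|\le1\}\,d\zeta_{n+1}\,d\zeta .
\]
Consider the region $1+|\zeta|\approx1/r$, where $\varrho\le r\le1$. The integrand vanishes unless $|\zeta_{n+1}|\lesssim1/r$, and the set of $y$ is covered by $O(1)$ slabs of width $r$. Moreover, by Plancherel's theorem, the integral of $|\widehat\mu|^2$ over $B^{n+1}(0,O(1/r))$ is $O(r^{-n-1}\sup_B\mu(B))$, where $B$ has radius $r$. So each of the $O(\log(2/\varrho))$ regions contributes $O(A\varrho^n)$.
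\end{proof}

\section{Local fractal estimates for the Schr\"odinger equation}

We prove Theorem \ref{fractal} by contradiction. If it fails, there are $\eps_0>0$ and a sequence of triples $(R,X,f)$ with $R\to\infty$ and $\|f\|_2=1$ such that $F:=e^{it\Delta}f$ satisfies
\begin{equation}\label{contra}
\|F\|_{L^2(X)}^2>D(X)^{\frac2{n+1}}R^{\frac n{n+1}+\eps_0}.
\end{equation}
The symbol $o(1)$ refers to this sequence.

Let $M$ be the dyadic number in $[\log\log R,2\log\log R)$. Enlarging $R$ by a factor at most $4^M$ does not increase $D(X)$. After decreasing $\eps_0$, we may therefore assume that $R=K^{2M}$ with $K$ dyadic. Put $h=1/(2M)$. Then $K=R^h$ and $(\log R)^M$ are both $R^{o(1)}$, and every dyadic rational lies in $h\Z$ once $R$ is large. Since $R^{-n/2}\lesssim D(X)\lesssim R$, we may also assume that $\log_RD(X)$ converges to a number $d$.

\subsection{A random chain of frequency cubes}

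Let $u,v\in h\Z$ with $u\ge0$ and $0\le v-u\le\frac12$, and let $\tau$ be an $R^{-(v-u)}$-cube. The \emph{$(u,v)$-boxes} of $\tau$ are the sets
\[
\{(x,t):\ x-2t\xi_\tau\in R^u(k+[0,1)^n),\ t\in R^v(l+[0,1))\},\qquad (k,l)\in\Z^n\times\Z .
\]

Choose a unit cube $Q_z$ of $X$, with centre $z$, at random with probability $\|F\|^2_{L^2(Q_z)}/\|F\|^2_{L^2(X)}$. We construct random cubes $\tau_0\supset\tau_h\supset\dots\supset\tau_{1/2}$, where $\tau_\theta$ has side $R^{-\theta}$. Once $\tau_{v-u}$ has been chosen, $T(u,v)$ denotes the $(u,v)$-box of $\tau_{v-u}$ that contains $z$. We regard the cube $\tau_{v-u}$ as part of the value of $T(u,v)$. We write $t_v$ for the interval $R^v(l+[0,1))$ that contains the time coordinate of $z$.

Given $\tau_\theta$, put $B_\theta:=T(\theta+2h,2\theta+2h)$. Parabolic rescaling maps $\tau_\theta$ to $\tau_0$ and $B_\theta$ to a cube of side $K^2$. Apply Lemma \ref{select} to the rescaling of $F_{\tau_\theta}:=e^{it\Delta}f_{\tau_\theta}$. This gives a set $\Omega_\theta$ of subcubes of $\tau_\theta$ and a dyadic number $m_\theta\le4K$, both depending only on $B_\theta$. Choose $\tau_{\theta+h}$ uniformly from $\Omega_\theta$. Define
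\[
\bS(\theta):=\sum_{\theta'\in h\Z,\ 0\le\theta'<\theta}\log_Rm_{\theta'} .
\]
If $\tau_{\theta+\rho}$ meets a hyperplane $\Pi$, then so do all earlier cubes. Hence Lemma \ref{select}(a) and repeated conditioning give
\begin{equation}\label{slab}
\EE\big[R^{\bS(\theta+\rho)-\bS(\theta)}1_{\{\tau_{\theta+\rho}\cap\Pi\ne\emptyset\}}\ \big|\ z,\tau_\theta\big]\le4^M .
\end{equation}

The following facts are immediate from the definition of the boxes.
\begin{enumerate}[(G1)]
\item $T(u,v)$ determines $T(u+\rho,v+\rho)$ for $\rho\ge0$.
\item If $u\le u'\le v'\le v$, then $T(u,v)$ and $t_{v'}$ leave $O(1)$ possibilities for $T(u',v')$.
\item Each of $\tau_\theta$, $t_v$, $T(u,v)$ leaves $O(R^{C\delta})$ possibilities for the same variable with its parameters changed by at most $\delta$.
\end{enumerate}

For random variables $A,B$ with finitely many values, $\PP(A\mid B)$ denotes the conditional probability of the value that $A$ actually takes, given the value that $B$ actually takes. It is itself a random variable. Put
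\[
\HH(A\mid B):=-\log_R\PP(A\mid B)\ge0 .
\]
The chain rule $\HH(A,B\mid C)=\HH(B\mid C)+\HH(A\mid B,C)$ holds exactly. We say that an inequality with error $o(1)$ holds \emph{typically} if, for each $\eps>0$, the probability that it fails by more than $\eps$ tends to zero. By Markov's inequality, if $Y\ge0$ and $\EE Y\le R^{o(1)}$, then typically $\log_RY\le o(1)$.

\begin{lemma}\label{info}
The following hold typically.
\begin{enumerate}[\rm(i)]
\item $\HH(A\mid B)\le a+o(1)$ if $B$ leaves at most $R^{a+o(1)}$ possibilities for $A$.
\item $\HH(A\mid B,C)\le\HH(A\mid B)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\EE[1/\PP(A\mid B)]\le R^{a+o(1)}$ and $\EE[\PP(A\mid B)/\PP(A\mid B,C)]\le1$.
\end{proof}

Together with the chain rule, this shows that adding or deleting a variable with $R^{o(1)}$ possibilities, given the conditioning, typically changes $\HH$ by $o(1)$.

\subsection{Two inequalities for typical samples}

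\begin{lemma}\label{analytic}
Typically,
\[
\log_R\|F\|_{L^2(X)}^2\le-\frac1{n+1}+\frac2{n+1}\Big(\bS(\tfrac12)+\HH\big(z\mid T(\tfrac12,1)\big)\Big)+o(1).
\]
\end{lemma}

\begin{proof}
Put
\[
a_\theta:=\|F_{\tau_\theta}\|^2_{L^p(w_{B_\theta})},\qquad
\tilde a_\theta:=\|F_{\tau_{\theta+h}}\|^2_{L^p(w_{B_\theta})},\qquad
\pi_\theta:=\PP(z\mid B_\theta).
\]
By Lemma \ref{select}(b),
\begin{equation}\label{step}
a_\theta\lesssim_\eps K^\eps m_\theta^{\frac2{n+1}}\,\#\Omega_\theta\,\tilde a_\theta .
\end{equation}
In particular, all these norms are positive with probability one.

Fix a value $B'$ of $B_{\theta+h}$, and let $B$ run over the values of $B_\theta$ that can occur with it. These boxes meet $B'$, there are $O(K^{n+2})$ of them, and $\|\cdot\|_B\gtrsim K\|\cdot\|_{B'}$. It follows that $\sum_Bw_B\lesssim w_{B'}$. Therefore
\[
Y_\theta:=\Big(\frac{\tilde a_\theta}{a_{\theta+h}}\Big)^{p/2}\frac{\PP(B_{\theta+h})}{\PP(B_\theta,\tau_{\theta+h})}
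\]
has expectation $O(1)$. With probability $1-O(1/M)$, all the $Y_\theta$ are at most $M^2$, and then their product is at most $R^{o(1)}$.

The law of $\tau_{\theta+h}$ given $(z,\tau_\theta)$ depends only on $B_\theta$. Hence $\pi_\theta=\PP(z,\tau_{\theta+h})/\PP(B_\theta,\tau_{\theta+h})$, while $\pi_{\theta+h}=\PP(z,\tau_{\theta+h})/\PP(B_{\theta+h})$. So
\[
\tilde a_\theta=a_{\theta+h}\,(Y_\theta\,\pi_{\theta+h}/\pi_\theta)^{2/p}.
\]
We now multiply the $M$ inequalities \eqref{step}. We use
\[
\PP(z)\|F\|^2_{L^2(X)}=\|F\|^2_{L^2(Q_z)}\lesssim a_0,\qquad
\prod_\theta\#\Omega_\theta=\frac1{\PP(\tau_{1/2}\mid z)}=\frac{\PP(z)}{\pi_{1/2}\,\PP(B_{1/2})},
\]
and $\pi_0\ge R^{-o(1)}$, which holds typically by Lemma \ref{info}(i). Since $1-\frac2p=\frac2{n+1}$, we get, typically,
\begin{equation}\label{tele}
\|F\|^2_{L^2(X)}\le R^{o(1)}\Big(\frac{R^{\bS(1/2)}}{\pi_{1/2}}\Big)^{\frac2{n+1}}\frac{a_{1/2}}{\PP(B_{1/2})}.
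\end{equation}

The expectation of the last factor is at most $\sum_{\tau}\sum_B\|F_\tau\|^2_{L^p(w_B)}$. Here $\tau$ runs over the $R^{-1/2}$-cubes, and $B$ runs over the boxes of $\tau$ of width $K^2R^{1/2}$ with time interval $[0,K^2R)$. Rescale $F_\tau$ to $G=e^{it\Delta}g$ with $\|g\|_2=\|f_\tau\|_2$. The boxes become cubes of side $K^2$ in a single time layer. By Bernstein's inequality and conservation of mass,
\[
\sum_B\|G\|^2_{L^p(w_B)}\lesssim\sum_B\int|G|^2w_B^{2/p}\lesssim K^2\|g\|_2^2 .
\]
Scaling back gives the factor $R^{\frac{n+2}p-\frac n2}=R^{-\frac1{n+1}}$. So the last factor in \eqref{tele} is typically at most $R^{-\frac1{n+1}+o(1)}$. Finally, $-\log_R\pi_{1/2}=\HH(z\mid T(\frac12,1))+o(1)$ typically, by (G3).
\end{proof}

\begin{lemma}\label{local}
Fix dyadic rationals $\frac12\le u\le v<v+\delta\le1$. Put $\theta=v-u$ and
\[
U:=T(u,v+\delta),\qquad \eta:=\tau_{\theta+\delta},\qquad Z_\rho:=T(u+\delta-\rho,v+\delta-\rho),\quad\rho\in h\Z\cap[0,\delta].
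\]
Then, typically,
\begin{align*}
\HH(t_v\mid U)\le{}&\HH(Z_\delta\mid Z_0)-n\delta+\HH(\eta\mid Z_0)-\HH(\eta\mid Z_\delta)\\
&+\max_\rho\big\{(n+1)\rho-\HH(Z_\rho\mid Z_0)-\bS(\theta+\rho)+\bS(\theta)\big\}+o(1).
\end{align*}
\end{lemma}

\begin{proof}
Write $Z=Z_\delta$. Let $L$ be the sequence of all the numbers $m_{\theta'}$, and let $A$ be the least dyadic number such that $\log_RA$ is at least the maximum in the statement. By (G1), $A$ is a function of $(Z,L)$. Also $1\le A\le2R^{n+1}$. So the pair $(L,A)$ takes $R^{o(1)}$ values.

Fix values of $Z_0$, $L$ and $A$, and map the box $Z_0$ affinely onto $[0,1]^{n+1}$. The boxes $Z_\rho$ become cubes of side $R^{-\rho}$, and $U$ becomes a tube of width $R^{-\delta}$ in the direction $(y_\eta,1)$, where $y_\eta=2R^\theta(\xi_\eta-\xi_{\tau_\theta})\in[-1,1]^n$. Define two measures. The measure $\mu$ gives mass $\PP(Z\mid Z_0)$ to the centre of each cube $Z$ that produces, together with $L$, the fixed value of $A$. The measure $\nu$ gives mass $\PP(\eta,L\mid Z_0)$ to each point $y_\eta$.

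By the definition of $A$, each cube $Z_\rho$ has $\mu$-mass at most $AR^{-(n+1)\rho+\bS(\theta+\rho)-\bS(\theta)}$. If $y_\eta$ lies in a given slab of width $R^{-\rho}$, then $\tau_{\theta+\rho}$ meets one of $O(1)$ fixed hyperplanes. Since $Z_0$ is a function of $(z,\tau_\theta)$, \eqref{slab} shows that the slab has $\nu$-mass $O(4^MR^{-\bS(\theta+\rho)+\bS(\theta)})$. Consecutive scales $R^{-\rho}$ differ by the factor $K=R^{o(1)}$. So Lemma \ref{proj} applies with $\varrho=R^{-\delta}$ and with $AR^{o(1)}$ in place of $A$.

Let $\mu[U]$ be the total $\mu$-mass of the cubes of side $R^{-\delta}$ that meet $U$. The centres of these cubes lie within $O(R^{-\delta})$ of the line through the centre of $Z$ in the direction $(y_\eta,1)$. Divide the conclusion of Lemma \ref{proj} by $AR^{-n\delta}$, sum over $(L,A)$, and average over $Z_0$. This gives
\[
\EE\bigg[\frac{\PP(Z\mid Z_0)\,\PP(\eta,L\mid Z_0)}{\PP(Z,\eta,L\mid Z_0)}\cdot\frac{\mu[U]}{AR^{-n\delta}}\bigg]\le R^{o(1)} .
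\]
The first fraction equals $\PP(\eta,L\mid Z_0)/\PP(\eta,L\mid Z)$. Hence, typically,
\begin{equation}\label{tube}
\log_R\mu[U]\le\log_RA-n\delta+\HH(\eta\mid Z_0)-\HH(\eta\mid Z)+o(1).
\end{equation}
On the other hand, given $(U,Z_0,L,A)$, the numbers $\PP(Z\mid Z_0)/\mu[U]$ have sum at most $1$ over the possible values of $Z$. Thus
\[
\EE\bigg[\frac{\PP(Z\mid Z_0)/\mu[U]}{\PP(Z\mid U,Z_0,L,A)}\bigg]\le1 .
\]
By (G2), $U$ leaves $R^{o(1)}$ possibilities for $(Z_0,L,A)$. Since $Z$ determines $t_v$, we obtain, typically,
\[
\HH(t_v\mid U)\le\HH(Z\mid U)\le\HH(Z\mid Z_0)+\log_R\mu[U]+o(1).
\]
Combining this with \eqref{tube} proves the lemma.
\end{proof}

\subsection{Passage to the limit}

Consider finite tuples of the variables $z$, $\tau_\theta$, $t_v$ and $T(u,v)$, with dyadic rational parameters $0\le\theta\le\frac12\le u\le v\le1$. For these there are countably many instances of Lemmas \ref{info}, \ref{analytic} and \ref{local}. By a diagonal argument, we can choose one sample for each $R$ so that every instance holds with an error tending to zero.

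Each variable takes $R^{O(1)}$ values. After passing to a subsequence, we may therefore assume that all the quantities $\HH(\cdot\mid\cdot)$ and $\bS(\theta)$ converge at the chosen samples. Call the limits $H(\cdot\mid\cdot)$ and $S(\theta)$. The function $H$ is nonnegative and satisfies the chain rule and Lemma \ref{info} with no error. By (G3) it is Lipschitz in all parameters, so it extends to real parameters, and all these relations persist. Since $1\le m_\theta\le4K$, the function $S$ extends to a Lipschitz function with $S(0)=0$ and $0\le S'\le1$. Lemma \ref{local} also passes to the limit, with the maximum taken over $\rho\in[0,\delta]$. Indeed, $\HH(Z_\rho\mid Z_0)$ and $\bS(\theta+\rho)$ are monotone in $\rho$, and hence converge uniformly.

For $\frac12\le u\le v\le1$ and $0<\delta\le1-v$, define
\[
\varphi(u,v):=H(z\mid T(u,v))-nu-v,\qquad c(u,v,\delta):=\delta-H(t_v\mid T(u,v+\delta)).
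\]
The first quantity measures the density of the selected cubes in a box, and the second measures their sparseness in time. The box $T(u,u)$ is a cube of side $R^u\ge R^{1/2}$, so Lemma \ref{info}(i) gives
\begin{equation}\label{diag}
\varphi(u,u)+u\le d .
\end{equation}
With $U=T(u,v+\delta)$, the chain rule and (G2) give $H(z\mid U)\le H(t_v\mid U)+H(z\mid T(u,v))$. Equivalently,
\begin{equation}\label{shorten}
\varphi(u,v)-\varphi(u,v+\delta)\ge c(u,v,\delta).
\end{equation}

\begin{lemma}\label{ae}
For almost every $(u,v)$ with $\frac12<u<v<1$,
\[
\limsup_{\delta\to0}\frac{c(u,v,\delta)}\delta\ge\min\big\{-(\partial_u+\partial_v)\varphi(u,v),\ S'(v-u)\big\}.
\]
\end{lemma}

\begin{proof}
Use the notation of Lemma \ref{local}, and let $I(u,\theta,\delta):=H(\eta\mid Z_0)-H(\eta\mid Z_\delta)$. Then $I=\Psi(u+\delta)-\Psi(u)$, where $\Psi(u):=H(\tau_{\theta+\delta}\mid T(u,u+\theta))$. The function $\Psi$ is nondecreasing by (G1) and Lemma \ref{info}(ii). It takes values in $[0,n\delta]$ by Lemma \ref{info}(i). Hence $I\ge0$ and $\int I\,du\le n\delta^2$ for every $\theta$. By Fatou's lemma, $\liminf_{\delta\to0}I/\delta=0$ for almost every $(u,\theta)$.

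Take such a point at which $\varphi$ and $S$ are differentiable, and put $a=-(\partial_u+\partial_v)\varphi(u,v)$. By the chain rule, uniformly for $0\le\rho\le\delta$,
\[
(n+1)\rho-H(Z_\rho\mid Z_0)=\varphi(u+\delta-\rho,v+\delta-\rho)-\varphi(u+\delta,v+\delta)=a\rho+o(\delta).
\]
The limit form of Lemma \ref{local} now reads
\[
c(u,v,\delta)\ge a\delta-\max_{0\le\rho\le\delta}(a-S'(\theta))\rho-I-o(\delta)=\min\{a,S'(\theta)\}\delta-I-o(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{geometric}
We have $H(z\mid T(\frac12,1))+S(\frac12)\le d+\frac{n+1}2$.
\end{lemma}

\begin{proof}
For $0\le\theta\le\frac12$, define the Lipschitz function
\[
\Phi(\theta):=\max_{1/2\le u\le1-\theta}\big(\varphi(u,u+\theta)+u\big).
\]
By \eqref{diag}, $\Phi(0)\le d$. Also $\Phi(\frac12)=H(z\mid T(\frac12,1))-\frac{n+1}2$. So it is enough to prove that $\Phi'\le-S'$ almost everywhere.

Suppose not. Then there are a Lebesgue point $\theta_0\in(0,\frac12)$ of $S'$ and a number $\kappa<S'(\theta_0)\le1$ such that
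\begin{equation}\label{slow}
\Phi(\theta_0-\delta)\le\Phi(\theta_0)+\kappa\delta\qquad\text{for all small }\delta>0 .
\end{equation}
Let the maximum defining $\Phi(\theta_0)$ be attained at $u_0$, and put $v_0=u_0+\theta_0$. We first shorten the box $T(u_0,v_0)$, and then widen it.

For $u_0\le v\le v_0$, put $\beta(v):=H(t_v\mid T(u_0,v_0))$ and $c_0:=1+\beta'$. Then $\beta(v_0)=0$. By \eqref{shorten} and \eqref{slow},
\[
\int_{v_0-\delta}^{v_0}c_0=c(u_0,v_0-\delta,\delta)\le\varphi(u_0,v_0-\delta)-\varphi(u_0,v_0)\le\Phi(\theta_0-\delta)-\Phi(\theta_0)\le\kappa\delta .
\]
Hence $E:=\{v<v_0:c_0(v)\le\kappa\}$ has positive measure in every left neighbourhood of $v_0$.

Now let $u_0\le u\le v<v+\delta\le v_0$. By (G2) and Lemma \ref{info},
\[
H(t_v\mid T(u,v+\delta))\ge H(t_v\mid T(u_0,v_0),t_{v+\delta})=\beta(v)-\beta(v+\delta).
\]
In other words, $c(u,v,\delta)\le\int_v^{v+\delta}c_0$. Combining this inequality and \eqref{shorten} with Lemma \ref{ae}, we find that, for almost every $(u,v)$ with $u_0<u<v<v_0$,
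\[
\min\{c_0(v),\,-\partial_v\varphi\}\ge\min\{-\partial_u\varphi-\partial_v\varphi,\ S'(v-u)\}.
\]
Suppose in addition that $v\in E$ and $S'(v-u)>\kappa$. Then $c_0(v)<S'(v-u)$, so the minimum on the right must be its first entry. This gives $-\partial_v\varphi\ge-\partial_u\varphi-\partial_v\varphi$, that is, $\partial_u\varphi(u,v)\ge0$.

Fix a small $\delta$. By Fubini's theorem and the Lipschitz property of $\varphi$, almost every $v\in E$ close to $v_0$ satisfies
\[
\varphi(u_0+\delta,v)-\varphi(u_0,v)\ge-C\,\big|\{\theta\in[v-u_0-\delta,v-u_0]:S'(\theta)\le\kappa\}\big| .
\]
Let $v\to v_0$ through such points. Since $\theta_0$ is a Lebesgue point of $S'$ and $S'(\theta_0)>\kappa$, we get $\varphi(u_0+\delta,v_0)\ge\varphi(u_0,v_0)-o(\delta)$. Therefore
\[
\Phi(\theta_0-\delta)\ge\varphi(u_0+\delta,v_0)+u_0+\delta\ge\Phi(\theta_0)+\delta-o(\delta).
\]
This contradicts \eqref{slow}, because $\kappa<1$.
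\end{proof}

\begin{proof}[Proof of Theorem \ref{fractal}]
Lemmas \ref{analytic} and \ref{geometric} give
\[
\limsup\,\log_R\|F\|^2_{L^2(X)}\le-\frac1{n+1}+\frac2{n+1}\Big(d+\frac{n+1}2\Big)=\frac{n+2d}{n+1},
\]
which contradicts \eqref{contra}.
\end{proof}

\section{Proof of the sufficiency part of Theorems \ref{main} and \ref{general}}

Fix $\gamma\in\cC_\alpha$ and a unit ball $B$. Bounded frequencies are harmless in \eqref{max}. For the dyadic piece of frequency about $R$ we rescale by $(x,t)\mapsto(Rx,R^2t)$. The curve becomes $\gamma_R(y,t):=R\gamma(y/R,t/R^2)$. It is bi-Lipschitz in $y$, uniformly in $R$, and
\[
|\gamma_R(y,t)-\gamma_R(y,t')|\lesssim R^{1-2\alpha}|t-t'|^\alpha .
\]
Let $t(y)\in[0,R^2]$ be a measurable function, and let $\mu$ be the image of Lebesgue measure on $RB$ under the map $y\mapsto(\gamma_R(y,t(y)),t(y))$. To prove that $s_0$ is sufficient, it is enough to show that
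\begin{equation}\label{goal}
\int|e^{it\Delta}f|^2\,d\mu\lesssim_\eps R^{2s_0+\eps}\|f\|_2^2
\end{equation}
uniformly in the choice of $t(y)$, whenever $\widehat f$ is supported in $\frac1{16}\le|\xi|\le\frac14$.

We may restrict $\mu$ to a time interval of length $R$, as in \cite{Lee,CLV}. Indeed, let $\chi$ be a smooth cutoff that equals $1$ on this annulus and is supported in $\frac1{32}\le|\xi|\le\frac12$. Let $Tf:=e^{it\Delta}\chi(D)f\in L^2(\mu)$. The kernel of $TT^*$ is
\[
\mathcal K(x-x',t-t')=(2\pi)^{-n}\int e^{i((x-x')\cdot\xi-(t-t')|\xi|^2)}\chi(\xi)^2\,d\xi .
\]
On the support of $\mu$ we have $|x-x'|\lesssim R$. So this kernel is $O(R^{-10n})$ when $|t-t'|\ge C_1R$ and $C_1$ is large. The mass of $\mu$ is $O(R^n)$, so that part of $TT^*$ is negligible. The remaining part is bounded by a constant times the largest of the norms for single intervals of length $R$. From now on, $\mu$ is supported in a cube of side $O(R)$.

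\begin{lemma}\label{count}
If $Q\subset\R^{n+1}$ is a cube of side $r\ge1$, then
\[
\mu(Q)\lesssim r^n+\min\big\{R^{\frac1\alpha-2}r^{n+1-\frac1\alpha},\ (R^{1-2\alpha}r^\alpha)^n\big\}.
\]
In particular $\mu(Q)\lesssim R^{\omega_n}$ if $r=1$. If $\gamma\in\cC'_\alpha$ and $r=1$, then $\mu(Q)\lesssim R^{\omega_{n-1}}$.
\end{lemma}

\begin{proof}
Write $Q=Q'\times I$, and let $J\subset I$ be an interval of length $\ell$. Consider the points $y$ for which $\gamma_R(y,t)\in Q'$ for some $t\in J$. By the H\"older condition and the bi-Lipschitz condition at one time of $J$, they form a set of diameter $O(r+R^{1-2\alpha}\ell^\alpha)$. The choice $J=I$ gives the second bound. For the first, cut $I$ into $O(1+r/\ell)$ intervals of length at most $\ell$, where $R^{1-2\alpha}\ell^\alpha=r$. If $\gamma\in\cC'_\alpha$, then $y_1$ is also confined to an interval of length $r$. For $r=1$ this gives the additional bound $R^{(n-1)(1-2\alpha)}$.
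\end{proof}

\begin{proof}[Proof of Theorem \ref{general}{\rm(i)}]
Let $\omega=\omega_n$, or $\omega=\omega_{n-1}$ if $\gamma\in\cC'_\alpha$. For dyadic $\lambda$, let $X_\lambda$ be the union of the lattice unit cubes $Q$ with $\lambda\le\mu(Q)<2\lambda$. By Lemma \ref{count}, $X_\lambda$ is empty unless $\lambda\lesssim R^\omega$. If $r\ge R^{1/2}$, then
\[
R^{\frac1\alpha-2}r^{1-\frac1\alpha}\le R^{\frac12(\frac1\alpha-3)}\le1,
\]
because $\alpha\ge1/3$. So cubes of side $r\ge R^{1/2}$ have $\mu$-mass $O(r^n)$, and hence $D(X_\lambda)\lesssim1/\lambda$.

The function $F=e^{it\Delta}f$ has Fourier support in a fixed ball. Therefore, for every unit cube $Q$,
\[
\sup_Q|F|^2\lesssim\sum_{l\in\Z^{n+1}}(1+|l|)^{-n-2}\|F(\cdot+l)\|^2_{L^2(Q)} .
\]
Each translate of $F$ is a solution whose datum has the same norm and Fourier support as $f$. Theorem \ref{fractal}, applied at scale $O(R)$, gives
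\[
\int|F|^2\,d\mu\lesssim_\eps\sum_{\lambda\lesssim R^\omega}\lambda^{1-\frac2{n+1}}R^{\frac n{n+1}+\eps}\|f\|_2^2\lesssim R^{2\sigma(\omega)+\eps}\|f\|_2^2 .
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{general}{\rm(iii)}]
Stationary phase gives $|\mathcal K(z)|\lesssim(1+|z|)^{-n/2}$. By Schur's test,
\[
\|TT^*\|\lesssim\sum_r r^{-n/2}\sup_Q\mu(Q),
\]
where $r$ runs over the dyadic numbers with $1\le r\lesssim R$ and $Q$ has side $r$. If $\alpha\le1/n$, we use the second bound of Lemma \ref{count}. Otherwise we use the first, noting that $1/\alpha\ge n/2+2$. In both cases each term is $O(R^{n/2}+R^{\omega_n})$. The condition on $\alpha$ implies $\omega_n\ge n/2$, so \eqref{goal} holds with $s_0=\omega_n/2$.
\end{proof}

\section{Proof of the necessity part of Theorems \ref{main} and \ref{general}}

Throughout this section $c>0$ is a small constant depending only on $n$, and implicit constants may depend on $c$. We first reduce the problem to a single scale.

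\begin{lemma}\label{glue}
Let $s_0>0$, and let $E\subset B^n(0,1)$ have positive measure. Suppose that for every large $R$ there are a nonzero Schwartz function $f$ and a map $G:\R\to\R^n$ with the following properties, uniformly in $R$.
\begin{enumerate}[\rm(a)]
\item $\widehat f$ is supported where $|\xi|\approx1$, and $|e^{it\Delta}f(x)|\le R^{-n}\|f\|_2$ for $|x|\le R^{5/4}$ and $t\ge R^{3/2}$.
\item $G$ is supported in $[cR,2R]$, and $|G(t)-G(t')|\lesssim R^{1-2\alpha}|t-t'|^\alpha$.
\item For every $x\in RE$ there is $t\in[cR,2R]$ with $|e^{it\Delta}f(x+G(t))|\gtrsim R^{s_0-n/2}\|f\|_2$.
\end{enumerate}
Then $s_0$ is necessary for $\cC_\alpha$. If the first coordinate of $G$ always vanishes, then $s_0$ is necessary for $\cC'_\alpha$.
\end{lemma}

\begin{proof}
Put $f_R(x)=R^{n/2}f(Rx)/\|f\|_2$ and $g_R(t)=R^{-1}G(R^2t)$. For a rapidly increasing sequence $R_k$, define
\[
f^*:=\sum_kR_k^{-s_0}(\log R_k)f_{R_k},\qquad g:=\sum_kg_{R_k},\qquad\gamma(x,t):=x+g(t).
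\]
Then $f^*\in H^s$ for every $s<s_0$. The maps $g_{R_k}$ are uniformly $\alpha$-H\"older and are supported in the disjoint intervals $[c/R_k,2/R_k]$. So $\gamma\in\cC_\alpha$.

By (a), $|e^{it\Delta}f_R(x)|\le R^{-n/2}$ for $|x|\le R^{1/4}$ and $t\ge R^{-1/2}$. Hence the series for $e^{it\Delta}f^*$ converges locally uniformly for $t>0$. Let $x\in E$. By (c), there is $t\approx1/R_k$ for which the $k$-th term has modulus $\gtrsim\log R_k$ at $(\gamma(x,t),t)$. The later terms have bounded sum there. The earlier terms are bounded by $C\sum_{j<k}R_j^{n/2}\log R_j$, which is $o(\log R_k)$ if the sequence increases fast enough.
\end{proof}

Both examples use the following path. For integers $j,N\ge1$ there is a $2N^j$-periodic map $P_{j,N}:\R\to[0,N]^j$ with $P_{j,N}(0)=0$ whose image is $c$-dense in $[0,N]^j$ and which satisfies
\begin{equation}\label{peano}
|P_{j,N}(y)-P_{j,N}(y')|\lesssim|y-y'|^{1/b}\qquad\text{for every }b\in[1,j].
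\end{equation}
To construct it, take a $1/j$-H\"older surjection $P:[0,1]\to[0,1]^j$ with $P(0)=0$, such as Hilbert's curve. Interpolate $NP(y/N^j)$ linearly on a fine mesh of size comparable to a constant. Then extend the result evenly and periodically. The increments are $O(\min\{|y-y'|,|y-y'|^{1/j}\})$, which gives \eqref{peano}.

We also fix a nonzero smooth function $\phi\ge0$ supported in $[-1,1]$.

\subsection{Counterexample in the range $s<\sigma(\omega)$}

Let $\omega=\min\{\omega_{n-1},\frac{n-1}4\}$, and write $x=(x_1,x')$. Put
\[
N:=\big\lfloor cR^{\frac{2\omega+1}{2(n+1)}}\big\rfloor,\qquad q:=\lfloor cR^{1/2}/N^2\rfloor,\qquad w:=2N^{n-1}/q,\qquad t_l:=\frac{lN^2}{2\pi}.
\]
Since $\omega\le\frac{n-1}4$, we have $N^2\le c^2R^{1/2}$. Hence $q\ge1$ and $w\approx R^\omega$. Define
\[
\widehat f(\xi):=\phi(R^{1/2}(\xi_1-1))\prod_{i=2}^n\sum_{k=1}^N\phi\Big(R\Big(\xi_i-\frac{2\pi k}N\Big)\Big).
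\]
Property (a) of Lemma \ref{glue} follows from repeated integration by parts in $\xi_1$, each of which gains at least $R^{-1/2}$.

Suppose that
\begin{equation}\label{peak}
|x_1-2t|\le cR^{1/2},\qquad \operatorname{dist}(x',N\Z^{n-1})\le c,\qquad t\in[t_l,t_l+c],\qquad |x'|,|t|\le3cR .
\end{equation}
On the support of $\widehat f$, write $\xi=(1+\zeta_1,2\pi k/N+\zeta')$ with $k\in\{1,\dots,N\}^{n-1}$. Then
\[
x\cdot\xi-t|\xi|^2=x_1-t+\zeta_1(x_1-2t)+\frac{2\pi k\cdot x'}N-\frac{4\pi^2t|k|^2}{N^2}+\zeta'\cdot\Big(x'-\frac{4\pi tk}N\Big)-t|\zeta|^2 .
\]
Modulo $2\pi$, this differs from $x_1-t$ by at most $C_nc$. So, if $c$ is small,
\[
|e^{it\Delta}f(x)|\gtrsim\|\widehat f\|_1\approx\big(R^{-1/2}(N/R)^{n-1}\big)^{1/2}\|f\|_2\approx R^{\sigma(\omega)-n/2}\|f\|_2 .
\]

We now build the curve. Choose a block of consecutive indices $l$, whose length is a multiple of $q$, so that it includes all $l$ with $t_l\in[cR,2cR]$ and all its intervals $[t_l,t_l+c]$ lie in $[cR,3cR]$. Let $y(t)$ be the continuous function that vanishes for $t\le cR$, increases linearly by $w$ on each of these intervals, and is constant on the complementary intervals. Put
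\[
G(t):=\big(0,P_{n-1,N}(y(t))\big).
\]
The final value of $y$ is a multiple of the period $qw=2N^{n-1}$, so $G$ is supported in $[cR,3cR]$.

Let $b=\min\{n-1,1/\alpha\}$, so that $w^{1/b}\lesssim R^{1-2\alpha}$. Write $\ell=|t-t'|$. By \eqref{peano} and the bound $|G|\lesssim N$,
\[
|G(t)-G(t')|\lesssim
\begin{cases}
(w\ell)^{1/b},&\ell\le1,\\
w^{1/b},&1\le\ell\le N^2,\\
N,&\ell\ge N^2 .
\end{cases}
\]
Each bound is $O(R^{1-2\alpha}\ell^\alpha)$. In the first case this uses $1/b\ge\alpha$, and in the last it uses $N\le R^{1-2\alpha}N^{2\alpha}$. This proves (b).

Finally, let $E=[\frac52c,\frac72c]\times B^{n-1}(0,c)$ and $x\in RE$. The times with $|x_1-2t|\le cR^{1/2}$ form an interval of length $cR^{1/2}\ge qN^2$ inside $[cR,2cR]$. It contains $q$ consecutive intervals $[t_l,t_l+c]$. On these, $y(t)$ runs through a full period of $P_{n-1,N}$. So at some time $t$ in one of them, the point $(x+G(t),t)$ satisfies \eqref{peak}. This proves (c) with $s_0=\sigma(\omega)$. Lemma \ref{glue} now gives Theorem \ref{general}(ii).

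\subsection{Counterexample in the range $s<\omega_n/2$}

Put $N:=\lceil R^{\omega_n/n}\rceil$, so that $N=o(R)$, and define
\[
\widehat f(\xi):=e^{iR|\xi|^2}\prod_{i=1}^n\sum_{k=N+1}^{2N}\phi\Big(R\Big(\xi_i-\frac{2\pi k}N\Big)\Big).
\]
Property (a) again follows from integration by parts in $\xi_1$. Suppose that $t\in[R,R+c]$, $|x|\le2cR$ and $\operatorname{dist}(x,N\Z^n)\le c$. Then $x\cdot\xi-(t-R)|\xi|^2$ lies within $C_nc$ of $2\pi\Z$ on the support of $\widehat f$, and so
\[
|e^{it\Delta}f(x)|\gtrsim(N/R)^{n/2}\|f\|_2\approx R^{\omega_n/2-n/2}\|f\|_2 .
\]
Let $G(t):=P_{n,N}(2N^n(t-R)/c)$ for $t\in[R,R+c]$, and $G(t):=0$ otherwise. Apply \eqref{peano} with $b=\min\{n,1/\alpha\}$. It gives
\[
|G(t)-G(t')|\lesssim\big(N^n\min\{|t-t'|,1\}\big)^{1/b}\lesssim R^{1-2\alpha}|t-t'|^\alpha,
\]
which is (b). The image of $G$ is $c$-dense in $[0,N]^n$, so (c) holds with $E=B^n(0,c)$ and $s_0=\omega_n/2$. Lemma \ref{glue} completes the proof of Theorem \ref{general}, and with it the proof of Theorem \ref{main}. \qed

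\end{document}
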